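\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\def\HH{\mathcal H_0}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Stability of capillary hypersurfaces in a Euclidean ball under gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider immersed capillary hypersurfaces in the unit ball of $\R^{n+1}$ in a uniform gravitational field. For $n\ge4$, any field strength and any contact angle, we show that there is exactly one stable hypersurface for each volume, a rotationally symmetric sessile cap. Every other capillary hypersurface has index at least $n-3$. For $n=2,3$ we obtain the same classification among embedded hypersurfaces with a vertical mirror.
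\end{abstract}

\maketitle

\section{Introduction}

A liquid that partly fills a container comes to rest when surface tension, adhesion to the wall and weight are in balance. The interface $M$ between the liquid $T$ and the air then meets the wall at a constant angle $\theta$, and its mean curvature is an affine function of the height $z$:
\[
nH+\kappa z=\text{const}.
\]
The constant $\kappa\ge0$ measures the strength of gravity. Only stable equilibria can be observed, so one wants to classify them. The book of Finn \cite{F1} is the standard account of the subject.

Let the container be the unit ball $B\subset\R^{n+1}$. The weightless case $\kappa=0$ is well understood. After work on surfaces by Ros and Vergasta \cite{RV}, Ros and Souam \cite{RS} and Marinov \cite{M}, Li and Xiong \cite{LX} proved that $M$ is unstable whenever the mass center of $T$ is the center of the ball. They conjectured that only flat discs and spherical caps are stable, and Wang and Xia \cite{WX} proved this in all dimensions. See also \cite{TZ} for index estimates and \cite{Ro} for radial weights.

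The proofs in \cite{LX,WX} rely on $H$ being constant. For $\kappa>0$ the symmetric equilibria are in general neither umbilical nor explicit. Wente \cite{W} proved that an embedded drop on a horizontal plane is rotationally symmetric, and Finn \cite{F2} proved uniqueness of the symmetric sessile drop. These facts do not extend to all containers of revolution, as the exotic containers of Concus and Finn \cite{CF} show. We are not aware of an earlier classification of the stable equilibria in a ball with gravity.

In Section \ref{sec2} we construct, for each $\theta$ and each $\kappa>0$, a family of embedded discs of revolution $M_\beta$, $0<\beta<\pi$, with the liquid lying below. We call them \emph{sessile caps}. We write $\ind(M)$ for the Morse index with respect to volume-preserving variations, so that $M$ is stable exactly when $\ind(M)=0$.

\begin{thm}\label{thm1}
Let $n\ge2$, $\kappa>0$ and $\theta\in(0,\pi)$.
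\begin{enumerate}
\item Every sessile cap $M_\beta$ is stable. The volume that it encloses increases continuously and strictly from $0$ to $|B|$ as $\beta$ runs from $0$ to $\pi$.
\item Every other compact connected immersed capillary hypersurface $M^n$ in $B$ satisfies $\ind(M)\ge n-3$.
\end{enumerate}
\end{thm}

No assumption is made on the topology, the embeddedness or the mass center of $M$, or on the size of $\kappa$. In particular we obtain the analogue under gravity of the conjecture of Li and Xiong.

\begin{corr}\label{cor1}
Let $n\ge4$, $\kappa>0$ and $\theta\in(0,\pi)$. A compact connected immersed capillary hypersurface in $B$ is stable if and only if it is a sessile cap. Each volume in $(0,|B|)$ is enclosed by exactly one of them.
\end{corr}

Part (2) of Theorem \ref{thm1} is empty for $n=2,3$, and we do not obtain the full classification in these dimensions. Two results that do hold for all $n\ge2$ are proved in Section \ref{sec4}. If the mass center of $T$ is not strictly below the origin, then $\ind(M)\ge n$, and this bound is sharp. This is the direct counterpart of the theorem in \cite{LX}. Also, a stable embedded $M$ that is symmetric in one vertical hyperplane is a sessile cap.

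The proof of Theorem \ref{thm1} starts from the observation that a spherical wall exerts no torque about its center. The mass center of $T$ therefore lies on the vertical axis, and the hypothesis of \cite{LX} holds automatically in the horizontal directions. Let $y$ be the horizontal part of the position vector. It follows that the normal components of the fields $|y|^2a-\la y,a\ra y$, with $a$ horizontal, are admissible test functions. These fields are conformal on each horizontal sphere around the axis, and they do not change the height. For $n\ge4$ the sum of their second variations is negative unless $M$ is rotationally symmetric. Summing over conformal fields is an idea of Simons \cite{S}, developed in \cite{LS,X} and applied to capillarity in \cite{LX}. For the index bound we run the argument in all horizontal $4$-planes and select one by a theorem of Borsuk--Ulam type. A selection of this kind was used for semilinear equations by Pacella and Weth \cite{PW}.

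Section \ref{sec2} contains the variational formulas, the construction of the sessile caps and the proof of Theorem \ref{thm1}(1). Part (2) is proved in Section \ref{sec3}. Section \ref{sec4} gives the two further results and states what remains open.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}

Throughout, $n\ge2$ and $\kappa>0$. Let $e$ be the upward unit vector of $\R^{n+1}$. Vectors in $\R^n=e^\perp$ are called horizontal. Let $x:M^n\to B$ be a smooth immersion of a compact connected oriented manifold with nonempty boundary, such that $x^{-1}(\pt B)=\pt M$. Denote by $N$ the unit normal pointing into the liquid and by $\nu$ the outward conormal of $\pt M$. The second fundamental form is $\sigma(X_1,X_2)=\la D_{X_1}X_2,N\ra$, and $nH$ is its trace. For a constant vector $a$ we write $x_a=\la x,a\ra$ and $N_a=\la N,a\ra$, and we put $z=x_e$.

Let $T$ be the liquid and $\Omega\subset\pt B$ the wetted region. If $M$ is only immersed, these are chains with $\pt T=x(M)\cup\Omega$, as in \cite{LX}. The energy is
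\[
|M|-\cos\theta\,|\Omega|+\kappa\int_Tz\,dv .
\]
We call $M$ \emph{capillary} if it is critical for this energy at fixed volume. Equivalently, for some constant $\lambda$,
\begin{equation}\label{YL}
nH+\kappa z=\lambda\ \text{ in }M,\qquad x=\cos\theta\,N+\sin\theta\,\nu\ \text{ on }\pt M .
\end{equation}
No open subset of such an $M$ lies in a vertical hyperplane, since $H$ would vanish and $z$ would be constant on it. In particular,
\begin{equation}\label{dense}
\{x_a\neq0\}\text{ is dense in $M$ for every horizontal }a\ne0 .
\end{equation}

Consider a variation of $M$ that keeps $\pt M$ on $\pt B$ and has normal speed $f$. Then
\begin{equation}\label{lin}
\frac{d}{dt}\Big|_{t=0}(nH+\kappa z)=Lf,\qquad \frac{d}{dt}\Big|_{t=0}\theta=f_\nu-qf,
\end{equation}
where
\[
L=\Delta+|\sigma|^2+\kappa N_e,\qquad q=\frac1{\sin\theta}+\cot\theta\,\sigma(\nu,\nu).
\]
See the appendix of \cite{RS} and \cite[Section 3]{LX}. Gravity contributes only the term $\kappa N_ef$, which is the normal variation of $\kappa z$. Hence the second variation of the energy at fixed volume is $Q(f)=Q(f,f)$, where
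\[
Q(f,g)=\int_M\big(\la\nabla f,\nabla g\ra-(|\sigma|^2+\kappa N_e)fg\big)-\int_{\pt M}qfg .
\]

\begin{defn}
Let $\HH=\{f\in H^1(M):\int_Mf=0\}$. The index $\ind(M)$ is the largest dimension of a subspace of $\HH$ on which $Q$ is negative definite. We call $M$ stable if $\ind(M)=0$.
\end{defn}

The index is finite. For smooth $u,g,f$, the product rule gives
\begin{equation}\label{prod}
Q(ug,f)-Q(g,uf)=\int_M\big(g\la\nabla u,\nabla f\ra-f\la\nabla u,\nabla g\ra\big).
\end{equation}

\subsection{Rotations of the ball}

For constant vectors $a,b$ put
\[
K_{ab}=x_aN_b-x_bN_a .
\]
For horizontal $a$ put $R_a=K_{ea}=zN_a-x_aN_e$.

\begin{lem}\label{lemrot}
Let $a,b,a'$ be horizontal. Then $LR_a=-\kappa x_a$, and for all $f\in H^1(M)$,
\begin{equation}\label{rot}
Q(K_{ab},f)=0,\qquad Q(R_a,f)=\kappa\int_Mx_af .
\end{equation}
Moreover,
\begin{equation}\label{torque}
\int_Mx_{a'}K_{ab}=0 .
\end{equation}
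\end{lem}

\begin{proof}
For arbitrary $a,b$, the function $K_{ab}$ is the normal component of the rotation field $Y=x_ab-x_ba$. The flow of $Y$ preserves $B$, $H$ and $\theta$. So \eqref{lin} gives $LK_{ab}=\kappa\la Y,e\ra$ and $(K_{ab})_\nu=qK_{ab}$. Green's formula yields \eqref{rot}. Computing $Q(R_{a'},K_{ab})$ by both formulas in \eqref{rot} gives \eqref{torque}.
\end{proof}

\subsection{Rotational hypersurfaces}

Let $(r(s),z(s))$ be a curve parametrized by arc length, which leaves the vertical axis horizontally at $s=0$. Write $r'=\cos\psi$ and $z'=-\sin\psi$, with $\psi(0)=0$. We give the hypersurface $x=r\omega+ze$, $\omega\in\mathbb S^{n-1}$, the normal $N=-\sin\psi\,\omega-\cos\psi\,e$. Its principal curvatures are $k_1=\psi'$ and $k_2=\sin\psi/r$. With $P=\lambda-\kappa z$, the first equation in \eqref{YL} becomes
\begin{equation}\label{ode}
r'=\cos\psi,\qquad \psi'=P-(n-1)\frac{\sin\psi}r,\qquad P'=\kappa\sin\psi .
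\end{equation}
Near the axis we can use $r$ as the variable, and \eqref{ode} reads
\begin{equation}\label{int}
r^{n-1}\sin\psi=\int_0^rt^{n-1}P\,dt,\qquad P=c+\kappa\int_0^r\tan\psi\,dt ,
\end{equation}
where $c=P(0)$. By the contraction principle there is exactly one solution for each $c\in\R$, and it depends smoothly on $c$. For $c=0$ it is a horizontal line. Replacing $c$ by $-c$ changes the signs of $\psi$ and $P$.

Put $U(s)=\int_0^sr^n\sin\psi\,ds$. Differentiating with \eqref{ode}, one finds
\begin{equation}\label{flux}
r^n(k_1-k_2)=r^nP-nr^{n-1}\sin\psi=\kappa U .
\end{equation}
For $n=2$, the monotonicity in the next lemma goes back to Finn \cite{F2}.

\begin{lem}\label{lemode}
Let $c>0$.
\begin{enumerate}
\item The angle $\psi$ increases from $0$ to $\pi$ on an interval of length at most $n\pi/c$. For $s>0$ in this interval we have $r>0$ and $k_1>k_2$.
\item For fixed $\psi\in(0,\pi)$, the map $c\mapsto r$ is a decreasing diffeomorphism of $(0,\infty)$.
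\item Regard $U$ as a function of $(r,\psi)$ by means of \textup{(2)}. Then $U_r>0$. If $\psi<\pi/2$, then also $U_r<r^n\tan\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
While $0<\psi<\pi$ we have $c\le P\le c+\kappa s$, and $k_1>k_2>0$ by \eqref{flux}. Hence $P/n<k_1<P$. Also $r^nP>\kappa U$, which keeps $r$ away from zero. This proves (1).

Now use $\psi$ as the variable and denote $\pt/\pt\psi$ by a dot. Then
\[
\dot r=\frac{\cos\psi}{k_1},\qquad \dot P=\frac{\kappa\sin\psi}{k_1},\qquad \dot U=\frac{r^n\sin\psi}{k_1}.
\]
Let $\rho,p,u,\delta$ be the derivatives of $r,P,U,k_1$ with respect to $c$ at fixed $\psi$. Since $k_1=P-(n-1)k_2=k_2+\kappa Ur^{-n}$, we have
\begin{equation}\label{delta}
\delta=p+(n-1)k_2\frac\rho r=\frac{\kappa u}{r^n}-\big(nk_1-(n-1)k_2\big)\frac\rho r .
\end{equation}
Consequently
\begin{equation}\label{rel}
\kappa u=r^np+nr^{n-1}k_1\rho .
\end{equation}
The linearized equations are
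\begin{equation}\label{linode}
\dot\rho=-\frac{\delta\cos\psi}{k_1^2},\qquad \dot p=-\frac{\kappa\delta\sin\psi}{k_1^2},\qquad
\dot u=\frac{r^n\sin\psi}{k_1^2}\Big(nk_1\frac\rho r-\delta\Big).
\end{equation}

By \eqref{int}, as $\psi\to0$ we have $\rho\sim-r/c$, $p\to1$ and $u\sim-\frac{n+1}{n(n+2)}r^{n+2}$. We claim that $p>0>u$ on all of $(0,\pi)$. Otherwise consider the first $\psi$ at which this fails. There $p$ and $u$ do not both vanish, for then $\rho=0$ by \eqref{rel} and the solution of the linear system would be trivial. So $\rho<0$ there, again by \eqref{rel}. If $p=0$, then \eqref{delta} gives $\delta<0$, so $\dot p>0$. If $u=0$, then \eqref{delta} gives $\delta>0$, so $\dot u<0$. Both are impossible, and the claim follows. Thus $\rho<0$ on $(0,\pi)$, and $U_r=u/\rho>0$.

By (1), $r\to0$ as $c\to\infty$. As $c\to0$ the curve converges locally to a horizontal line, so $r\to\infty$ for each $\psi\le\pi/2$. Since $P\dot P\ge\kappa\sin\psi$, we have $P\ge\sqrt{2\kappa}$ for $\psi\ge\pi/2$, and there $|\dot r|\le n/\sqrt{2\kappa}$. Hence $r\to\infty$ for $\psi>\pi/2$ as well. This proves (2).

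Finally let $\chi=u\cos\psi-\rho r^n\sin\psi$. It tends to $0$ as $\psi\to0$. By \eqref{linode},
\[
\dot\chi=-u\sin\psi-\rho r^n\cos\psi>0\qquad\text{on }(0,\pi/2).
\]
So $\chi>0$ on this interval, which is the last inequality in (3).
\end{proof}

\subsection{Stable examples of capillary hypersurfaces}

Fix $\theta$, and let $\beta\in(0,\pi)$. By Lemma \ref{lemode} there is exactly one solution of \eqref{ode} on an interval $[0,\ell]$, with $|\psi|<\pi$ on this interval, such that
\[
r(\ell)=\sin\beta,\qquad \psi(\ell)=\theta-\beta .
\]
Its constant $c$ has the sign of $\theta-\beta$. Translate the curve vertically so that $z(\ell)=-\cos\beta$.

\begin{defn}
The hypersurface generated by this curve is the sessile cap $M_\beta=M_{\beta,\theta}$.
\end{defn}

Reflecting in $\{z=0\}$ and exchanging liquid and air turns $M_{\beta,\theta}$ into $M_{\pi-\beta,\pi-\theta}$. The family is smooth in $(\beta,\theta)$ for $\beta\neq\theta$. It is continuous in the $C^\infty$ topology at $\beta=\theta$, because \eqref{int} gives $|c|\le n|\sin\psi|/r$ when $|\psi|<\pi/2$.

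To see that $M_\beta$ lies in $B$, consider
\begin{equation}\label{g}
g=\tfrac12(|x|^2)'=r\cos\psi-z\sin\psi .
\end{equation}
We have $g(\ell)=\sin\theta>0$. If $c>0$, then
\[
\Big(\frac g{\sin\psi}\Big)'=-\frac{r(k_1-k_2)}{\sin^2\psi}<0 ,
\]
so $g>0$ on $(0,\ell]$. The same holds for $c<0$ by reflection, and for $c=0$ trivially. Therefore $|x|$ increases strictly along the curve, and $M_\beta$ is an embedded disc in $B$. On its boundary $\la x,N\ra=\cos(\beta+\psi)=\cos\theta$, so it is capillary.

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
\emph{The volume.} Let $\omega_n$ be the volume of the unit $n$-ball. The volume of the liquid is
\[
v(\beta)=\omega_n\int_0^\beta\sin^{n+1}t\,dt+\omega_nU(\sin\beta,\theta-\beta).
\]
Suppose that $\beta<\theta$, and evaluate all quantities at $s=\ell$. Differentiating $U$ along the profile gives $U_r\cos\psi+k_1U_\psi=r^n\sin\psi$. Also $k_2\cos\beta+\cos\psi=\sin\theta/r$. Hence
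\begin{align*}
\frac{k_1v'}{\omega_n}&=k_1\big(r^{n+1}+U_r\cos\beta-U_\psi\big)\\
&=(k_1-k_2)\big(r^{n+1}+U_r\cos\beta\big)+\frac{U_r\sin\theta}r .
\end{align*}
If $\cos\beta\ge0$, this is positive by Lemma \ref{lemode}. If $\cos\beta<0$, then $\psi<\pi-\beta<\pi/2$. So $U_r<r^n\tan\psi<r^{n+1}/|\cos\beta|$, and the expression is again positive. Thus $v'>0$ for $\beta<\theta$.

As $\beta\to0$, Lemma \ref{lemode}(2) gives $c\to\infty$. So $\ell\to0$ and $v\to0$. By reflection, $v'>0$ for $\beta>\theta$, and $v\to|B|$ as $\beta\to\pi$.

\emph{Stability.} Expand $f\in\HH$ in spherical harmonics on $\mathbb S^{n-1}$. The terms are $Q$-orthogonal, and the rotationally invariant term has mean zero.

Consider first a term of positive degree. Replacing its harmonic by one of degree one with the same $L^2$-norm does not increase $Q$. Since a point has zero capacity, we may assume that the term vanishes near the axis. On $M_\beta$ we have $R_a=g\,x_a/r$ with $g>0$ on $(0,\ell]$. So it suffices to consider $\zeta R_a$ with $\zeta=\zeta(s)$ smooth and zero near $s=0$. By \eqref{prod} and \eqref{rot},
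\[
Q(\zeta R_a)=\int_MR_a^2|\nabla\zeta|^2+\kappa\int_M\zeta^2x_aR_a\ge0 .
\]

Next let $\mu(\beta)$ be the minimum of $Q(f)$ over invariant $f\in\HH$ with $\int_Mf^2=1$. It is continuous in $\beta$. The cap $M_\theta$ is a flat disc with $N=-e$, so there $Q(f)=Q_0(f)+\kappa\int_Mf^2$, where $Q_0$ is the weightless form. Flat discs are stable without gravity \cite{RS,LX}. Hence $\mu(\theta)>0$, and it remains to show that $\mu$ has no zero.

Suppose that $\mu(\beta)=0$, so that $\beta\ne\theta$. Let $\mathcal S$ be the space of smooth invariant functions $f$ for which $Lf$ is constant. Such an $f$ is determined by this constant and by its value on the axis, so $\dim\mathcal S\le2$. Let $f_1$ and $f_2$ be the normal speeds of $M_{\beta,\theta}$ with respect to $\beta$ and $\theta$. By \eqref{lin} both belong to $\mathcal S$, and
\[
(f_1)_\nu-qf_1=0,\qquad (f_2)_\nu-qf_2\ne0,\qquad \int_Mf_1=-v'(\beta)\neq0 .
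\]
So they form a basis of $\mathcal S$. A minimizer $f$ for $\mu(\beta)$ lies in $\mathcal S$ and satisfies $f_\nu=qf$, so it is a multiple of $f_1$. Since $\int_Mf=0$, it vanishes, which is a contradiction.
\end{proof}

\section{Instability of capillary hypersurfaces}\label{sec3}

Let $M$ be any capillary hypersurface, and let $F\subset\R^n$ be a subspace with $\dim F\geq2$. Denote by $y$ and $\eta$ the orthogonal projections of $x$ and $N$ to $F$. With an orthonormal basis $\{a_i\}$ of $F$, we define the test functions
\[
\phi^F[a]=\big\la|y|^2a-\la y,a\ra y,\,N\big\ra=\sum_ix_{a_i}K_{a_ia},\qquad a\in F .
\]
By \eqref{torque} they belong to $\HH$. Put
\[
G=|y|^2|\eta|^2-\la y,\eta\ra^2=\sum_{i<j}K_{a_ia_j}^2 .
\]
We call $F$ \emph{symmetric} if $G\equiv0$. The next identity contains neither $\kappa$ nor the second fundamental form.

\begin{lem}\label{lemtrace}
We have
\[
\sum_iQ\big(\phi^F[a_i]\big)=-\int_MG\,\big(\dim F-4+|\eta|^2\big).
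\]
If $\dim F\ge4$, this is negative unless $F$ is symmetric.
\end{lem}

\begin{proof}
For $v,w\in F$ let $v\wedge w$ be the skew operator $\xi\mapsto\la v,\xi\ra w-\la w,\xi\ra v$ of $F$. Put $K=y\wedge\eta$. Its matrix entries are the functions $K_{ab}$, and $\phi^F[a]=\la Ky,a\ra$.

Let a prime denote the derivative along a vector of an orthonormal frame of $M$, and let $\sum'$ denote the sum over this frame. Apply \eqref{prod} with $u=x_{a_j}$, $g=K_{a_ja_i}$ and $f=\phi^F[a_i]$. The term $Q(g,uf)$ vanishes by \eqref{rot}. Summing over $i$ and $j$, we get
\[
\sum_iQ\big(\phi^F[a_i]\big)=\int_M{\sum}'\Big(|Ky'|^2+\la Ky',K'y\ra-\la Ky,K'y'\ra\Big).
\]
Here $K'=y\wedge\eta'+y'\wedge\eta$. For all $v,w\in F$, expanding both sides gives
\begin{align*}
\la Kv,(y\wedge w)y\ra-\la Ky,(y\wedge w)v\ra&=0,\\
\la Kv,(v\wedge\eta)y\ra-\la Ky,(v\wedge\eta)v\ra&=|Kv|^2-G|v|^2 .
\end{align*}
Taking $v=y'$ and $w=\eta'$, we see that the integrand equals $\sum'\big(2|Ky'|^2-G|y'|^2\big)$.

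Now $\sum'y'\otimes y'=\mathrm{Id}_F-\eta\otimes\eta$. The squared Hilbert--Schmidt norm of $K$ is $2G$, and $|K\eta|^2=G|\eta|^2$. Hence
\[
{\sum}'|Ky'|^2=G(2-|\eta|^2),\qquad {\sum}'|y'|^2=\dim F-|\eta|^2 ,
\]
and the formula follows. The last assertion holds because $\eta\neq0$ wherever $G\ne0$.
\end{proof}

Taking $F=\R^n$, we already see that $\R^n$ is symmetric if $n\ge4$ and $M$ is stable. For the index bound we must also study smaller symmetric subspaces.

Let $F$ be symmetric. The rotation fields of $F$ are tangent to $M$ and to $\pt M$. So they generate flows of isometries of $M$, which rotate $x$ and $N$ and preserve $Q$. We call a function \emph{$F$-invariant} if all these flows preserve it. A half turn in a plane of $F$ containing $a$ changes the sign of $x_a$. Hence, for $a\in F$ and $F$-invariant $u,f\in H^1(M)$,
\begin{equation}\label{odd}
x_au\in\HH,\qquad Q(x_au,f)=0 .
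\end{equation}

\begin{lem}\label{lemalpha}
If $F$ is symmetric, then $\eta=\alpha y$ for a smooth function $\alpha$ on $M$.
\end{lem}

\begin{proof}
Since $y\wedge\eta=0$, this is clear where $y\ne0$. Let $y(p)=0$. If $\eta(p)\ne0$, choose a nonzero $v\in F$ orthogonal to $\eta(p)$. Then $v$ is tangent to $M$ at $p$, and differentiating $y\wedge\eta=0$ along $v$ gives $v\wedge\eta(p)=0$, which is false.

So $\eta(p)=0$. Thus $F$ is tangent to $M$ at $p$, and also to $\pt M$ if $p\in\pt M$. The components $y_1,y_2,\dots$ of $y$ are then part of a chart around $p$ adapted to the boundary. The relation $y_1\eta_2=y_2\eta_1$ shows that $\eta_1$ vanishes on $\{y_1=0\}$. Hence $\alpha=\eta_1/y_1$ is smooth, and $\eta=\alpha y$ near $p$.
\end{proof}

Let $h$ be the horizontal part of $N-\alpha x$, and put $w=\alpha z-N_e$. For $a\in F$ and horizontal $b$ we then have
\begin{equation}\label{hw}
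K_{ab}=x_a\la h,b\ra,\qquad R_a=x_aw .
\end{equation}
The functions $|h|$ and $w$ are $F$-invariant. They are also $F'$-invariant for every symmetric $F'$ orthogonal to $F$.

\begin{lem}\label{lemneg}
Suppose that $F$ is symmetric and $\R^n$ is not. Then for small $t>0$,
\[
\mathcal N_F=\big\{x_a(|h|-tw):a\in F\big\}
\]
is a subspace of $\HH$ of dimension $\dim F$ on which $Q$ is negative definite.
\end{lem}

\begin{proof}
We have $\mathcal N_F\subset\HH$ by \eqref{odd}. Since $\R^n$ is not symmetric, $h\not\equiv0$. The Lipschitz function $x_a|h|$ satisfies $|\nabla(x_a|h|)|\le|\nabla(x_ah)|$ almost everywhere. By \eqref{hw} the components of $x_ah$ are functions $K_{ab}$, so \eqref{rot} gives $Q(x_a|h|)\le0$. Using \eqref{rot} again,
\[
Q\big(x_a|h|-tR_a\big)\le-2t\kappa\int_Mx_a^2|h|+t^2Q(R_a).
\]
By \eqref{dense} the integral is a positive definite quadratic form in $a$. So for small $t$ the right side is negative for all $a\ne0$.
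\end{proof}

\begin{prop}\label{propsym}
If $\R^n$ is symmetric, then $M$ is a sessile cap or $\ind(M)\ge n$.
\end{prop}

\begin{proof}
We use \eqref{hw} with $F=\R^n$. Suppose that $w^-=\max(-w,0)$ is not identically zero. The functions $x_aw^-$ lie in $\HH$ by \eqref{odd}, and for horizontal $a\neq0$,
\[
Q(x_aw^-)=-Q(R_a,x_aw^-)=-\kappa\int_Mx_a^2w^-<0 .
\]
So $\ind(M)\ge n$ in this case.

Assume now that $w\ge0$. Then $w>0$ at every interior point off the axis. Indeed, if $w=0$ at such a point, choose a horizontal $a$ with $x_a>0$ there. Then $R_a$ has a local minimum with value zero, which contradicts $LR_a=-\kappa x_a<0$.

The tangential part of $x$ has length $|y|w$. So a minimum point $p_0$ of $|x|^2$, which is necessarily interior, lies on the axis. By Lemma \ref{lemalpha} the tangent plane at $p_0$ is horizontal. The rotation flows fix $p_0$ and act transitively on the directions at $p_0$. By Clairaut's relation $y\wedge y'=0$ along geodesics issuing from $p_0$. Hence
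\[
x(\exp_{p_0}(s\omega))=r(s)\omega+z(s)e
\]
up to the first time $\ell\le\infty$ at which these geodesics reach $\pt M$ or return to the axis.

Define $\psi$ and $g$ as in Section \ref{sec2}. Then $g=rw$ if $N(p_0)=-e$, and $g=-rw$ if $N(p_0)=e$. The second case is excluded because $p_0$ minimizes $|x|$. So the curve solves \eqref{ode}, and $g>0$ on $(0,\ell)$. If $|\psi|=\pi$, then $g=-r<0$ by \eqref{g}. By Lemma \ref{lemode}(1), the curve therefore reaches $\pt B$ before $|\psi|$ reaches $\pi$, and without returning to the axis. For $c=0$ this is obvious.

Since $|x|$ increases strictly along the curve, $\exp_{p_0}$ embeds the closed ball of radius $\ell$ as an open and closed subset of $M$. So $M$ is this disc of revolution. Write $(r,z)(\ell)=(\sin\beta,-\cos\beta)$ with $0<\beta<\pi$. The boundary condition in \eqref{YL} says that $\beta+\psi(\ell)\equiv\theta$ modulo $2\pi$. As $|\psi(\ell)|<\pi$, we get $\psi(\ell)=\theta-\beta$. Hence $M=M_\beta$.
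\end{proof}

We also need a standard topological fact.

\begin{lem}\label{lemtop}
Let $\gamma$ be the tautological bundle over the Grassmannian of $4$-planes in $\R^m$. Any $j\le m-4$ continuous sections of $\gamma$ have a common zero.
\end{lem}

\begin{proof}
After adding zero sections we may assume $j=m-4$. Then the rank of $\gamma^{\oplus j}$ equals the dimension of the Grassmannian. The orthogonal projections of $j$ fixed orthonormal vectors form a section of this bundle with exactly one zero, and this zero is nondegenerate. So the top Stiefel--Whitney class is nonzero, and every section vanishes somewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
By Proposition \ref{propsym} we may assume that $\R^n$ is not symmetric. Suppose that $d=\ind(M)\le n-4$.

Choose a family of mutually orthogonal symmetric subspaces $F_1,\dots,F_k$ of $\R^n$ whose total dimension $l$ is as large as possible. The family may be empty. By \eqref{odd} and the invariance noted after \eqref{hw}, the spaces $\mathcal N_{F_i}$ of Lemma \ref{lemneg} are mutually $Q$-orthogonal. So $Q$ is negative definite on their sum, which has dimension $l$. In particular $l\le d$. Add functions $u_1,\dots,u_{d-l}$ to this sum to obtain a $d$-dimensional subspace $\mathcal N\subset\HH$ on which $Q$ is negative definite. Then $Q\ge0$ on the $Q$-orthogonal complement of $\mathcal N$ in $\HH$.

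Let $F_0$ be the orthogonal complement of $F_1\oplus\dots\oplus F_k$ in $\R^n$. For each $4$-plane $F\subset F_0$, define $s_j(F)\in F$ by
\[
\la s_j(F),a\ra=Q\big(\phi^F[a],u_j\big),\qquad a\in F,\quad 1\le j\le d-l .
\]
These are continuous sections of $\gamma$, and $d-l\le\dim F_0-4$. By Lemma \ref{lemtop} they all vanish at some $F$.

For this $F$, the functions $\phi^F[a]$ are $F_i$-invariant for every $i\geq1$. So by \eqref{odd} they are also $Q$-orthogonal to every $\mathcal N_{F_i}$. Hence they are $Q$-orthogonal to $\mathcal N$, and $Q(\phi^F[a])\ge0$ for all $a\in F$. By Lemma \ref{lemtrace}, $F$ is symmetric. This contradicts the maximality of $l$.
\end{proof}

Corollary \ref{cor1} follows at once from the two parts of Theorem \ref{thm1}.

\section{Other applications and a question}\label{sec4}

In this section $n\ge2$ is arbitrary.

\subsection{The position of the mass center}

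For a vector field $Y$ tangent to $\pt B$, the divergence theorem gives $\int_M\la Y,N\ra=-\int_T\dv Y$. Applied to the fields defining $\phi^{\R^n}[a]$, it shows that $\int_Tx_a\,dv=0$ for horizontal $a$. So the mass center is on the axis. Its height gives the following criterion.

\begin{prop}\label{propmass}
If $\int_Tz\,dv\ge0$, then $\ind(M)\ge n$. This bound is attained for every $n$ and $\theta$ when $\kappa$ is small.
\end{prop}

\begin{proof}
Let $a$ be a horizontal unit vector. The divergence theorem gives $\int_MR_a=0$ and $\int_Mx_aR_a=-\int_Tz\,dv$. So $Q(R_a)\le0$ by \eqref{rot}. Let $\tilde x_a$ be $x_a$ minus its mean value. It is not identically zero, since $M$ lies in no vertical hyperplane. By \eqref{rot},
\[
Q(R_a-t\tilde x_a)\le-2t\kappa\int_M\tilde x_a^2+t^2Q(\tilde x_a).
\]
For small $t>0$ this is negative for all such $a$, so $\ind(M)\ge n$.

For sharpness, take the flat disc $\{z=\cos\theta\}$ with the liquid above it. There $Q(f)=Q_0(f)-\kappa\int_Mf^2$. The form $Q_0$ is nonnegative on $\HH$. Its kernel consists of the $f\in\HH$ with $\Delta f$ constant and $f_\nu=f/\sin\theta$. By separation of variables these are exactly the functions $x_a$ with $a$ horizontal. So the index is $n$ for small $\kappa>0$.
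\end{proof}

The same example shows that $n-3$ in Theorem \ref{thm1} cannot be replaced by a number larger than $n$.

\subsection{Hypersurfaces with a mirror symmetry}

\begin{prop}\label{propmirror}
A stable embedded capillary hypersurface that is symmetric in some vertical hyperplane through the origin is a sessile cap.
\end{prop}

\begin{proof}
Let the hyperplane be $a^\perp$. The reflection preserves $N$. Otherwise \eqref{YL} would force $H\equiv0$, so $M$ would be a horizontal disc, whose normal is preserved.

Let $b\perp a$ be horizontal. Then $K_{ab}$ is odd under the reflection, and it vanishes on $M\cap a^\perp$ because $M$ is embedded. So $f=\operatorname{sgn}(x_a)|K_{ab}|$ is an odd Lipschitz function with $Q(f)=Q(K_{ab})=0$. Both $f$ and $R_a$ lie in $\HH$, on which $Q\ge0$. Hence
\[
0=Q(R_a,f)=\kappa\int_M|x_aK_{ab}| ,
\]
and $K_{ab}\equiv0$ by \eqref{dense}. For horizontal $b,b'$, the identity $x_aK_{bb'}=x_bK_{ab'}-x_{b'}K_{ab}$ now gives $K_{bb'}\equiv0$. So $\R^n$ is symmetric, and Proposition \ref{propsym} applies.
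\end{proof}

\subsection{An open question}

For $\dim F=2$ or $3$, the right side of the identity in Lemma \ref{lemtrace} is nonnegative. This is the only reason for the restriction $n\ge4$ in Corollary \ref{cor1} and for the loss of three dimensions in Theorem \ref{thm1}. Propositions \ref{propsym}, \ref{propmass} and \ref{propmirror} suggest the following statement, which we have not proved.

\begin{conj}
For all $n\ge2$ and $\kappa>0$, every compact connected capillary hypersurface in $B$ other than a sessile cap has index at least $n$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{CF} P.~Concus and R.~Finn, \emph{Exotic containers for capillary surfaces}, J. Fluid Mech. \textbf{224} (1991), 383--394.

\bibitem{F1} R.~Finn, \emph{Equilibrium Capillary Surfaces}, Grundlehren Math. Wiss. 284, Springer, New York, 1986.

\bibitem{F2} R.~Finn, \emph{The sessile liquid drop. I. Symmetric case}, Pacific J. Math. \textbf{88} (1980), 541--587.

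\bibitem{LS} H.~B. Lawson and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem{LX} H.~Li and C.~Xiong, \emph{Stability of capillary hypersurfaces in a Euclidean ball}, Pacific J. Math. \textbf{297} (2018), 131--146; arXiv:1408.2086.

\bibitem{M} P.~I. Marinov, \emph{Stability analysis of capillary surfaces with planar or spherical boundary in the absence of gravity}, Ph.D. thesis, University of Toledo, 2010.

\bibitem{PW} F.~Pacella and T.~Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1753--1762.

\bibitem{RS} A.~Ros and R.~Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. \textbf{178} (1997), 345--361.

\bibitem{RV} A.~Ros and E.~Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata \textbf{56} (1995), 19--33.

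\bibitem{Ro} C.~Rosales, \emph{Stable capillary hypersurfaces and the partitioning problem in balls with radial weights}, arXiv:2211.16400.

\bibitem{S} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{TZ} H.~Tran and D.~Zhou, \emph{On the Morse index with constraints II: Applications}, arXiv:2010.05951.

\bibitem{WX} G.~Wang and C.~Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019), 1845--1882.

\bibitem{W} H.~C. Wente, \emph{The symmetry of sessile and pendent drops}, Pacific J. Math. \textbf{88} (1980), 387--397.

\bibitem{X} Y.~L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.

\end{thebibliography}

\end{document}
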